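\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\R{\mathbb{R}}
\def\ii{\mathrm{i}}
\def\e{\varepsilon}
\def\la{\lambda}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\mes}{mes}
\numberwithin{equation}{section}

\begin{document}

\centerline{\LARGE\bf Weakly nonlinear 3-dimensional systems}
\vspace{0.4cm}
\centerline{\LARGE\bf and the two-dimensional Riemann problem}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Odesskii and Sokolov derived from the simplest Gibbons--Tsarev system a family of $n$-component hydrodynamic-type systems with many local smooth multi-phase solutions. We prove a global result for the generic determined systems of this family, under a sign condition that makes them hyperbolic in every state. Their two-dimensional Riemann problem is solvable by quadratures for any $n$, any number of sectors and arbitrary constant states. The solution is bounded, self-similar and entropy conserving. It consists of finitely many $n$-phase solutions expressed in logarithms and dilogarithms.
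\end{abstract}

\section{Introduction}

A 3-dimensional system of hydrodynamic type is called integrable if it has sufficiently many hydrodynamic reductions \cite{fk}. The reductions are governed by a system of Gibbons--Tsarev type (GT-type system) \cite{gt}. This notion is local. It supplies smooth multi-phase solutions near a point where the phases are distinct, but does not say whether any initial value problem can be solved globally with them.

Odesskii and Sokolov \cite{os1,os2} considered the GT-type system
\begin{equation}\label{gt}
\partial_k p_j=0,\qquad \partial_k u_i=\frac{\la_i-\la_0}{p_k-\la_i}\,\partial_k w,\qquad \partial_j\partial_k w=0,\qquad j\ne k,
\end{equation}
and constructed the corresponding {\it weakly nonlinear} 3-dimensional systems. Their generic system of defect zero can be written as follows (see \cite[Section 3.1 and Proposition 5]{os1}). Let $n\ge2$, let $\la_0<\dots<\la_n$ be real, and let $\ell_0,\dots,\ell_n$ be real linear functions of $X=(t,x,y)$. With $\nabla=(\partial_t,\partial_x,\partial_y)$, the equations are
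\begin{equation}\label{sys}
\nabla\cdot W_i(u)=0,\qquad W_i(u)=\sum_{j\ne i}e^{u_j-u_i}V_{ij},\qquad V_{ij}=\frac{\nabla\ell_i\times\nabla\ell_j}{\la_i-\la_j},\qquad i=0,\dots,n.
\end{equation}
A {\it state} $u=(u_0,\dots,u_n)$ is defined up to a common shift; in \cite{os1} and in (\ref{gt}) one has $u_0=0$. For smooth solutions any $n$ of these equations imply the remaining one. We assume throughout that the $t$-components of the vectors $V_{ij}$ are positive:
\begin{equation}\label{pos}
C_{ij}=\frac{\ell_{i,x}\ell_{j,y}-\ell_{i,y}\ell_{j,x}}{\la_i-\la_j}>0,\qquad i\ne j.
\end{equation}
Under this open condition (\ref{sys}) is a symmetric hyperbolic system of $n$ conservation laws, together with the conservation law for a convex entropy (Section 2.1).

{\bf Example 1.} Let $n=2$, take $\ell_0,\ell_1,\ell_2$ as coordinates and put $e^{u_i}=Z_i=\partial Z/\partial\ell_i$. Then each equation (\ref{sys}) becomes the dispersionless Hirota equation
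$$(\la_1-\la_2)Z_0Z_{12}+(\la_2-\la_0)Z_1Z_{02}+(\la_0-\la_1)Z_2Z_{01}=0.\qquad\square$$

{\bf Definition.} {\it Riemann data} are given by a state $u^0(x,y)$ which is constant in each of finitely many sectors with vertex at the origin. A {\it solution of the Riemann problem} is a bounded measurable state $u(X)$, $t>0$, homogeneous of degree zero, such that
\begin{equation}\label{weak}
\int_{t>0}W_i(u)\cdot\nabla\psi\,dX+\int_{t=0}D_i(u^0)\,\psi\,dx\,dy=0,\qquad i=0,\dots,n,
\end{equation}
for all $\psi\in C_0^\infty(\R^3)$. Here $D_i=\sum_{j\ne i}C_{ij}e^{u_j-u_i}$ is the $t$-component of $W_i$.

Our main result (Theorem 1) is that the reductions (\ref{gt}) solve this problem for {\it all} Riemann data, provided that complex conjugate phases are allowed. Nothing is assumed about the size of the jumps or the number and position of the sectors. If all initial waves are expansive, the solution is given by a single implicit formula (Theorem 2). Otherwise, for $n=2$, there is a continuum of piecewise analytic solutions (Theorem 3).

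The later work on GT-type systems that we know, for instance \cite{od,alpg}, is local. So are the twistor description of the Hirota equation and its hierarchy \cite{zakh,dk} and the constructions of special solutions in \cite{bkmv,pan}. (The ``nonlinear Riemann problem'' of \cite{zakh} is a Riemann--Hilbert problem.) For the related Pavlov equation the Cauchy problem was solved for small smooth data in \cite{gsw}. In gas dynamics the two-dimensional Riemann problem leads to free boundary problems of mixed type \cite{zz,cf}. The results closest to ours are those of Serre \cite{serre} and of Chen and Qu \cite{cq} on the linearly degenerate Chaplygin gas, which treat particular classes of data. We know of no earlier solution by quadratures, for arbitrary data, of a nonlinear system with an irreducible dispersion curve of degree at least two. Non-uniqueness for contact discontinuities was obtained by convex integration in \cite{bkm}, for the Chaplygin gas.

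Several ideas used below have a history. Hodograph formulas given by sums of one-variable integrals were found for weakly nonlinear 2-dimensional systems by Ferapontov \cite{fer}. The roots of the characteristic equation parameterize homogeneous solutions in the linear Herglotz--Petrovsky theory \cite{abg}. A similar passage from real to complex roots describes limit shapes of dimers \cite{ko}. The construction of Section 3.1 was suggested by the correspondence between sortings of a permutation and rhombic tilings \cite{el}.

In Section 2 we decompose the data into waves and attach to them explicit functions on the space of real polynomials of degree at most $n$. In Section 3 we turn these functions into a hodograph map, prove that its Jacobian is positive after a regularization, and invert it. Section 4 lists the questions left open.

\section{Phases, waves and potentials}

The sign $\equiv$ will denote equality up to a term independent of the index $i$. For $b\in\R^{n+1}$ we put
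\begin{equation}\label{P}
P_b(p)=\sum_{i=0}^n b_i\prod_{j\ne i}(p-\la_j),\qquad\mbox{so that}\qquad b_i=\frac{P_b(\la_i)}{\prod_{j\ne i}(\la_i-\la_j)}.
\end{equation}
Every real polynomial of degree at most $n$ has this form. If $\deg P_b<n$, we regard $\infty$ as a root.

\subsection{Conservation laws and multi-phase solutions}

We have $-e^{2u_i}\nabla\cdot W_i=\sum_j e^{u_i+u_j}V_{ij}\cdot\nabla(u_i-u_j)$ and $V_{ij}=V_{ji}$. Hence the equations with $i\ge1$ and $u_0=0$ form a symmetric system. By (\ref{pos}) its matrix at $u_t$ is positive definite.

{\bf Lemma 1.} A state is determined by the densities $D_1,\dots,D_n$. The graph of $D_0$ as a function of these densities has a strictly supporting hyperplane at each point.

{\bf Proof.} For two states $u$ and $\bar u$ put $a=u-\bar u$. Then
$$\sum_{i=0}^n e^{2\bar u_i}\big(D_i(u)-D_i(\bar u)\big)=2\sum_{i<j}C_{ij}e^{\bar u_i+\bar u_j}\big(\cosh(a_i-a_j)-1\big),$$
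which is positive unless the states coincide. This inequality and the one with $u,\bar u$ interchanged give both claims. $\square$

{\bf Definition.} Let $S=(S_0,\dots,S_n)$ and $T=(T_0,\dots,T_n)$ be real functions on a manifold. The pair $(S,T)$ has {\it phases} $q_a$ with {\it amplitudes} $\eta_a$ if
\begin{equation}\label{phase}
dS_i=\eta+\sum_a\frac{\eta_a}{q_a-\la_i},\qquad dT_i=\sum_a\frac{\eta_a}{(q_a-\la_i)^2},\qquad i=0,\dots,n.
\end{equation}
Here $\eta$ and $\eta_a$ are 1-forms, and non-real terms occur in conjugate pairs.

For example, the pair $\big(\log|b_i|,\,P_b'(\la_i)/P_b(\la_i)\big)$ has as phases the finite roots $p_k$ of $P_b$, with amplitudes $dp_k$.

{\bf Lemma 2.} Suppose that at some point all phases of $(S,T)$ are roots of $P_b$, where all $b_i\ne0$. Then at this point
\begin{equation}\label{alg}
dT_i=\sum_{j\ne i}\frac{b_j}{b_i}\,\frac{dS_j-dS_i}{\la_i-\la_j}.
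\end{equation}
In particular, if $S_j=\log|\ell_j(X)|$ and $b_j=e^{u_j}\ell_j(X)$, then
\begin{equation}\label{pot}
W_i(u)=\ell_i\,\nabla\ell_i\times\nabla T_i .
\end{equation}

{\bf Proof.} Since $\sum_j b_j/(q_a-\la_j)=0$, we have
$$\sum_{j\ne i}b_j\frac{dS_j-dS_i}{\la_i-\la_j}=-\sum_a\frac{\eta_a}{q_a-\la_i}\sum_{j\ne i}\frac{b_j}{q_a-\la_j}=b_i\sum_a\frac{\eta_a}{(q_a-\la_i)^2}.$$
Taking the vector product with $\ell_i\nabla\ell_i$ gives (\ref{pot}). $\square$

The right-hand side of (\ref{pot}) is divergence free for any Lipschitz function $T_i$. So we look for Lipschitz potentials $T_i$ having only $n$ phases almost everywhere.

\subsection{From Riemann data to waves}

Let $X(\theta)=(0,\cos\theta,\sin\theta)$. Condition (\ref{pos}) means that
$$\ell_i(X(\theta))=\kappa_i\sin(\theta-\theta_i),\qquad \kappa_i>0,\qquad\theta_0>\theta_1>\dots>\theta_n>\theta_{n+1}:=\theta_0-\pi .$$
Put $I_k=(\la_k,\la_{k+1})$ for $k<n$, and let $I_n$ be the arc going from $\la_n$ through $\infty$ to $\la_0$.

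{\bf Lemma 3.} Fix a state $u$ and put $b_i=e^{u_i}\ell_i(X(\theta))$. All roots of $P_b$ are real and simple. There is one root in $I_k$ if $\theta\in(\theta_k,\theta_{k+1}+\pi)$ modulo $\pi$, and none otherwise. As $\theta$ runs over this arc, the root runs over $I_k$ in the positive direction.

{\bf Proof.} On the $k$-th arc $b_kb_{k+1}>0$ if $k<n$, and $b_nb_0<0$ if $k=n$. Hence $(p-\la_0)\sum b_i/(p-\la_i)$ changes sign on $I_k$. If no $b_i$ vanishes, then $\theta$ lies in $n$ of the arcs. If $b_i=0$, then $\theta$ lies in $n-1$ arcs and $\la_i$ is a root. In both cases all $n$ roots are accounted for.

For fixed $p\in I_k$ the condition that $p$ be a root is therefore a nontrivial linear equation for $(\cos\theta,\sin\theta)$. So the root defines a continuous bijection of the arc onto $I_k$. It tends to $\la_k$ as $\theta\to\theta_k$. $\square$

We give the root in $I_k$ the {\it label} $\e=-\sgn P_b(\la_k)$. The label does not depend on $u$. It is constant on the arc $(\theta_k,\theta_{k+1}+\pi)$ and takes the other value on the opposite arc. For a root in $I_k\cap(\la_k,+\infty)$ it equals the sign of $P_b'$ at the root.

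Now fix Riemann data and put $b_i(\theta)=e^{u_i^0}\ell_i(X(\theta))$. We include the $2n+2$ rays $\ell_i=0$ among the rays separating the sectors. When $\theta$ increases through a separating ray, each root of $P_{b(\theta)}$ lying in some $I_k$ jumps within $I_k$, from a value $q^-$ to a possibly equal value $q^+$. We call $(q^-,q^+,\e)$ a {\it wave}, and list the waves of all rays as $(q^-_\nu,q^+_\nu,\e_\nu)$. A wave is {\it expansive} if $q^+$ does not precede $q^-$ in $I_k$, and {\it compressive} otherwise.

We may assume that the points $q_\nu^\pm\in I_n$ lie in $(\la_n,+\infty)$. Indeed, take $p_*<\la_0$ close to $\la_0$. The substitution $\la_i\to-1/(\la_i-p_*)$, $e^{u_i}\to e^{u_i}/(\la_i-p_*)$ multiplies each $W_i$ by a positive constant and acts on the roots by $p\to-1/(p-p_*)$. Choose intervals $J_k=[\alpha_k,\beta_k]\subset I_k\cap(\la_k,+\infty)$ containing in their interiors all $q_\nu^\pm\in I_k$.

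By (\ref{P}), the jump of $u^0_i$ across a ray on which $\ell_i\ne0$ satisfies
\begin{equation}\label{jump}
[u_i^0]\equiv\sum\log\frac{q_\nu^+-\la_i}{q_\nu^--\la_i},
\end{equation}
where the sum is over the waves of this ray. If $\ell_i=0$ on the ray, then for this one index an extra term appears on the right. We denote it by $\gamma_i^\e$, where $\e=\sgn P'_{b(\theta)}(\la_i)$ distinguishes the two rays $\ell_i=0$. Put
$$\gamma_i=\gamma_i^++\gamma_i^-,\qquad \Phi(z)=\sum_\nu\int_{q_\nu^-}^{q_\nu^+}\frac{dq}{q-z}.$$
Summing the jumps over all rays, we see that $K=\Phi(\la_i)+\gamma_i$ does not depend on $i$. Define
\begin{equation}\label{rho}
\rho(z)=1-\frac{\Phi(z)-K}{2\pi\ii},\qquad {\rm Im}\,z>0 .
\end{equation}

Follow the root with label $\e$ in $I_k$ as $\theta$ increases. It enters $J_k$ at $\alpha_k$, increases inside the sectors, jumps on the rays, and leaves $J_k$ at $\beta_k$. Let $r$ be the distance it has covered in $J_k$, jumps not counted, and let
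$$\varphi_{k,\e}(r),\qquad 0\le r\le M_{k,\e},$$
be its position. We call $\varphi_{k,\e}$ a {\it track}. It is piecewise linear with slope $1$, and we take it right-continuous. Put
$$m_\e(q)=1-\sum_{\nu:\,\e_\nu=\e}\big({\bf 1}_{q>q_\nu^-}-{\bf 1}_{q>q_\nu^+}\big).$$
For all but finitely many $q\in J_k$, the integer $m_\e(q)$ is the number of solutions of $\varphi_{k,\e}(r)=q$. Outside the intervals $J_k$ it equals $1$. Thus $m_\e\ge0$ almost everywhere. The function ${\rm Re}\,\rho$ is the Poisson integral of $(m_++m_-)/2$, so
\begin{equation}\label{re}
{\rm Re}\,\rho(z)>0 .
\end{equation}

\subsection{From waves to potentials}

Let $b\ne0$ be arbitrary, and let $p_k$ be the finite roots of $P_b$, counted with multiplicities. We take $|\arg|\in[0,\pi]$ and define for real $q$
$$N(q)=\frac1{2\pi}\sum_k\Big(|\arg(q-p_k)|-\int_0^1|\arg(q'-p_k)|\,dq'\Big),\qquad
\chi_\e(q)=N(q)-\frac\e4\,\sgn P_b(q).$$
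For $b_i\ne0$ put
\begin{align}
v_i(b)&=c_i+\sum_\nu\int_{q_\nu^-}^{q_\nu^+}\frac{\chi_{\e_\nu}(q)}{q-\la_i}\,dq+\gamma_i^+\chi_+(\la_i)+\gamma_i^-\chi_-(\la_i),\label{v}\\
\xi_i(b)&=\sum_\nu\int_{q_\nu^-}^{q_\nu^+}\frac{\chi_{\e_\nu}(q)-N(\la_i)}{(q-\la_i)^2}\,dq-\frac{\gamma_i}{2\pi}\sum_k\frac{|{\rm Im}\,p_k|}{|p_k-\la_i|^2},\nonumber\\
S_i^0(b)&=\log|b_i|-v_i(b),\qquad T_i^0(b)=\frac{P_b'(\la_i)}{P_b(\la_i)}-\xi_i(b).\nonumber
\end{align}
The constants $c_i$, with $c_0=0$, will be fixed in Lemma 5.

{\bf Lemma 4.} The functions $v_i$ and $\xi_i$ are continuous for $b_i\ne0$ and invariant under positive scalings of $b$, and $v_i$ is bounded. On a smooth family of polynomials with fixed degree and multiplicities of roots, the phases of $(S^0,T^0)$ are the finite roots. Their amplitudes are as follows.

(a) A simple real root $s$ with $\sgn P_b'(s)=\sigma$ has amplitude $m_\sigma(s)\,ds$. The amplitude of a multiple real root is an integer multiple of $ds$.

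(b) A root $z$ of multiplicity $\mu$ with ${\rm Im}\,z>0$ has amplitude $\mu\rho(z)\,dz$.

Here each real root is assumed either to be constant or to avoid the points $0,1,q_\nu^\pm$.

{\bf Proof.} The contribution of a root $p_k$ to $N(q)$ is bounded, is continuous for $p_k\ne q$, and tends to zero as $p_k\to\infty$. So continuity follows by dominated convergence. Boundedness and invariance are clear.

It remains to differentiate $v$ and $\xi$. The integrals over $[0,1]$ cancel in $\xi_i$. They enter $v_i$ with the factor $K$, which is independent of $i$, so we may ignore them.

When a simple real root passes $q$ from left to right, $N(q)$ increases by $1/2$ and $\sgn P_b(q)$ changes from $\sigma$ to $-\sigma$. Hence
\begin{equation}\label{cross}
\mbox{$\chi_\sigma(q)$ increases by $1$, and $\chi_{-\sigma}(q)$ does not change.}
\end{equation}
The amplitude of $s$ for the pair $(v,\xi)$ is thus $(1-m_\sigma(s))\,ds$. For a root of multiplicity $\mu$ the increment of $\chi_\e$ is $\mu/2$ if $\mu$ is even and $(\mu\pm1)/2$ if $\mu$ is odd. This proves (a).

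For a simple pair $z,\bar z$ we have $\partial_zN(q)=\dfrac1{2\pi\ii(q-z)}$ and $\partial_z\dfrac{{\rm Im}\,z}{|z-\la_i|^2}=\dfrac1{2\ii(z-\la_i)^2}$. Partial fractions give
$$2\pi\ii\,\partial_zv_i\equiv\frac{\Phi(z)-\Phi(\la_i)-\gamma_i}{z-\la_i},\qquad
2\pi\ii\,\partial_z\xi_i=\frac{\Phi(z)-\Phi(\la_i)-\gamma_i}{(z-\la_i)^2}.$$
Both numerators equal $2\pi\ii(1-\rho(z))$. Contributions of coinciding pairs add up, and (b) follows. $\square$

\section{Solution of the Riemann problem}

{\bf Theorem 1.} Let $n\ge2$ and let (\ref{pos}) hold. The Riemann problem for (\ref{sys}) has a solution $u$ for arbitrary Riemann data. Up to a null set, the half-space $t>0$ is a union of finitely many open cones on each of which the following holds. The state $u$ is real analytic, the polynomial $P_b$ with $b_i=e^{u_i}\ell_i(X)$ has $n$ distinct finite roots $p_1,\dots,p_n$, and
\begin{align}
\log\Big|\frac{\ell_i(X)}{\ell_0(X)}\Big|&={\rm const}_i+\sum_{k=1}^n\int^{p_k}\rho_k(q)\,d\log\frac{q-\la_i}{q-\la_0},\label{hod1}\\
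u_i-u_0&={\rm const}'_i+\sum_{k=1}^n\int^{p_k}\big(1-\rho_k(q)\big)\,d\log\frac{q-\la_i}{q-\la_0}.\label{hod2}
\end{align}
Here $\rho_k$ is a nonzero integer if $p_k$ is real, $\rho_k$ is the function (\ref{rho}) if ${\rm Im}\,p_k>0$, and conjugate roots give conjugate terms.

{\bf Remark 1.} The function $\rho$ is a constant plus a linear combination of logarithms, so the integrals are logarithms and dilogarithms. Formula (\ref{hod2}) is the solution of (\ref{gt}) with Riemann invariants $p_k$ and $\partial_kw=(1-\rho_k(p_k))/(p_k-\la_0)$. Differentiating (\ref{hod1}), multiplying by $b_i/(p_k-\la_i)$ and summing over $i$, we find that $dp_k$ is proportional to $\sum_i e^{u_i}d\ell_i/(p_k-\la_i)$. These are the reduction equations of \cite[Proposition 4]{os1}. Thus $u$ is an $n$-phase solution on each cone.

\subsection{Sorting of waves}

The functions $S^0,T^0$ record how many times a track passes each point, but not in which order. The initial data do depend on the order. We restore it by a correction involving a small parameter $\delta$.

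Take $0<\delta<1$ so small that $\varphi_{k,\e}(r)>\alpha_k+\delta r$ for all tracks and all $r>0$. Let $R_{k,\e}(b)$ be the set of $r\in[0,M_{k,\e}]$ such that
$$\e P_b(\varphi_{k,\e}(r))>0\qquad\mbox{and}\qquad \mes\{q\in[\alpha_k,\varphi_{k,\e}(r)]:\ \e P_b(q)<0\}>\delta r .$$
Put
\begin{equation}\label{ST}
S_i^\delta=S_i^0+\sum_{k,\e}\int_{R_{k,\e}}\frac{dr}{\varphi_{k,\e}(r)-\la_i},\qquad
T_i^\delta=T_i^0+\sum_{k,\e}\int_{R_{k,\e}}\frac{dr}{(\varphi_{k,\e}(r)-\la_i)^2}.
\end{equation}

Fix one interval $J_k=[\alpha,\beta]$ and drop the index $k$. Let $s_1<\dots<s_l$ be the points of $(\alpha,\beta)$ at which $P_b$ changes sign. Put $s_0=\alpha$ and $s_{l+1}=\beta$, and let $\sigma_j$ be the sign of $P_b$ on $(s_j,s_{j+1})$. Let $L_j$ be the measure of the part of $[\alpha,s_j]$ on which $\sigma_jP_b<0$. Then
\begin{equation}\label{L}
L_0=0,\qquad L_{j-1}+L_j=s_j-\alpha,\qquad L_j\ge s_j-s_{j-1}.
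\end{equation}
Put $r_j=\min(L_j/\delta,M_{\sigma_j})$ and $\hat s_j=\varphi_{\sigma_j}(r_j)$. Up to a finite set,
\begin{equation}\label{R}
R_\e=\bigcup_{j\ge1,\ \sigma_j=\e}\{r<r_j:\ s_j<\varphi_\e(r)<s_{j+1}\}.
\end{equation}
For a given $b\ne0$, the indicator of $R_\e$ at $r$ is locally constant near $b$ for all but finitely many $r$. Hence the integrals in (\ref{ST}) are continuous in $b\ne0$. They are invariant under positive scalings and bounded uniformly in $\delta$.

Differentiating (\ref{ST}) with the help of (\ref{R}) and Lemma 4, we find the phases of $(S^\delta,T^\delta)$ in $J_k$ for generic $b$. They are of two kinds.

(A) The roots $s_j$, with amplitudes
$$\big(\#\{r>r_j:\varphi_{\sigma_j}(r)=s_j\}+\#\{r<r_{j-1}:\varphi_{\sigma_{j-1}}(r)=s_j\}\big)\,ds_j .$$

(B) Those $\hat s_j$ for which $r_j<M_{\sigma_j}$ and $s_j<\hat s_j<s_{j+1}$, with amplitudes $dr_j=dL_j/\delta$.

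\noindent The other phases are the remaining roots of $P_b$, with the amplitudes given by Lemma 4.

Define $b^\delta(\theta)$ as follows. For each root $\varphi_{k,\e}(r)\in J_k$ of $P_{b(\theta)}$, where $r=r(\theta)$ is the distance covered, replace the factor $p-\varphi_{k,\e}(r)$ of this polynomial by $p-\alpha_k-\delta r$. This does not change the signs of the $b_i$.

{\bf Lemma 5.} The constants $c_i$ can be chosen, independently of $\delta$, so that inside the sectors
$$S_i^\delta(b^\delta(\theta))\equiv\log|\ell_i(X(\theta))|.$$
The functions $T^\delta_i(b^\delta(\theta))$ do not depend on $\delta$. For all but finitely many $\theta$, the phases of $(S^\delta,T^\delta)$ along $b^\delta(\theta)$ are the roots of $P_{b(\theta)}$.

{\bf Proof.} Let a polynomial have a single root $s$ in $J_k$, with derivative of sign $\e$. If $s=\alpha$, the sets $R_\pm$ are empty. If $s=\alpha+\delta r$ with $0<r<M_\e$, then $\varphi_\e(r')>s$ for all $r'\ge r$. So the amplitude (A) vanishes, and (B) gives the phase $\varphi_\e(r)$ with amplitude $dr$. If $s>\alpha+\delta M_\e$, neither (A) nor (B) contributes.

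Therefore moving $s$ from $\alpha$ to $\alpha+\delta r$ changes $S_i^\delta-S_0^\delta$ and $T_i^\delta$ by amounts independent of $\delta$. Moving it from $\alpha+\delta M_\e$ to $\beta$ does not change them. This proves the independence of $\delta$. It also shows that along $b^\delta(\theta)$ the phases are the roots $p_k$ of $P_{b(\theta)}$, with amplitudes $dp_k$. Inside a sector we have $d\log|\ell_i|\equiv\sum dp_k/(p_k-\la_i)$ as well. Hence, modulo a common term,
$$G_i=\big(\log|\ell_i|-\log|b_i^\delta|\big)+\big(\log|b_i^\delta|-S_i^\delta(b^\delta)\big)$$
is constant in each sector.

Now cross a separating ray. The distances $r(\theta)$ are continuous, so $b^\delta(\theta)$ is continuous up to a positive factor. The first bracket equals $-u_i^0+\sum\log\frac{\varphi_{k,\e}(r)-\la_i}{\alpha_k+\delta r-\la_i}$. By (\ref{jump}) its jump is a common term, with $-\gamma_i^\e$ added if $\ell_i=0$ on the ray. The second bracket is continuous if $\ell_i\ne0$. If $\ell_i=0$, a root passes $\la_i$ from left to right, and by (\ref{v}) and (\ref{cross}) this bracket jumps by $\gamma_i^\e$. So $G_i-G_0$ has the same value in all sectors, and we choose $c_i$ to make it zero. $\square$

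\subsection{Inversion of the hodograph map}

Below, {\it definable} means definable in the o-minimal structure $\R_{\rm an,exp}$. A parametric integral of a globally subanalytic function is a polynomial in globally subanalytic functions and their logarithms \cite[Theorem 1.3]{cm}. Roots of polynomials are semialgebraic and $|\arg|$ is globally subanalytic. Hence all functions introduced above are definable in $(b,\delta)$. We use the following standard facts \cite{dm1,dm2}.
\begin{itemize}
\item A bounded definable function has a limit as $\delta\to+0$. The limit is definable in the other variables.
\item A definable family of nonempty sets has a definable selection.
\item For finitely many definable functions, the domain splits into finitely many connected analytic cells on which they are analytic and have constant signs.
\item Closures and definable maps do not increase dimension. If all fibres of a definable surjection have positive dimension, the image has smaller dimension than the source.
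\end{itemize}

{\bf Lemma 6.} Let $H:\R^d\to\R^d$ be a continuous, proper, definable map of degree one. Suppose that $H$ is $C^1$ with positive Jacobian on an open dense definable set $B$. Let $U$ be an open ball and $f$ a continuous function on $H^{-1}(U)$. Suppose that on $B\cap H^{-1}(U)$ the function $f$ is $C^1$ and $df=\sum A_j\,dH_j$ with $|A|\le C$. Then $f=\Theta\circ H$, where $\Theta$ is $C$-Lipschitz on $U$.

{\bf Proof.} The set $Y=H(\R^d\setminus B)$ is closed, definable and of dimension less than $d$. Since the degree is one, $H$ is onto, and each point outside $Y$ has exactly one preimage.

Every fibre $H^{-1}(\zeta)$ is connected. Otherwise it splits into two nonempty compact parts, which have bounded neighbourhoods with disjoint closures. The degree of $H$ on each neighbourhood is constant near $\zeta$. It is at least one, because the image of the neighbourhood contains points outside $Y$ arbitrarily close to $\zeta$. But the two degrees add up to one.

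Let $E$ be the set of points with more than one preimage. Their fibres have no isolated points, so they have positive dimension and lie outside $B$. Hence $\dim\overline E\le d-2$. The function $\Theta=f\circ H^{-1}$ is continuous on $U\setminus\overline E$ by properness, and $|\nabla\Theta|\le C$ on $U\setminus Y$. For almost every pair of points of $U$, the segment joining them misses $\overline E$ and meets $Y$ in a finite set. So $\Theta$ is $C$-Lipschitz on $U\setminus Y$ and extends to $U$. The equality $f=\Theta\circ H$ holds on a dense subset of $H^{-1}(U)$, hence everywhere. $\square$

Some of the amplitudes (A) vanish. To make them positive, put
$$\tilde S_i=\delta\log|b_i|+(1-\delta)S_i^\delta,\qquad \tilde T_i=\delta\,\frac{P_b'(\la_i)}{P_b(\la_i)}+(1-\delta)T_i^\delta .$$
The {\it hodograph map} $H^\delta:\R^{n+1}\to\R^{n+1}$ is defined by $H_i^\delta=\sgn(b_i)\,e^{\tilde S_i}$, with $H_i^\delta=0$ for $b_i=0$. The ratio $H_i^\delta/b_i$ lies between two positive constants independent of $\delta$. Hence $H^\delta$ is continuous and proper, and the linear homotopy to the identity shows that it has degree one. It is positively homogeneous of degree one.

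{\bf Proposition 1.} There are functions $\Theta_i^\delta$ on $\{\zeta\in\R^{n+1}:\zeta_i\ne0\}$ such that $\tilde T_i=\Theta_i^\delta\circ H^\delta$. They are locally bounded and locally Lipschitz, uniformly in $\delta$.

{\bf Proof.} Let $B$ be the set of $b$ satisfying the following conditions. The polynomial $P_b$ has $n$ simple finite roots, all different from the points $0,1,\la_i,q_\nu^\pm,\alpha_k,\beta_k$. No $L_j/\delta$ with $j\ge1$ is a jump point or the end point of its track. If $r_j<M_{\sigma_j}$, then $\hat s_j\ne s_j,s_{j+1}$. This set is open and definable. It is dense, since $\partial\hat s_j/\partial s_j=1/\delta\ne1$.

On $B$ the pair $(\tilde S,\tilde T)$ has the form (\ref{phase}), possibly with more than $n$ phases. The amplitude of a real root $s$ is a positive multiple of $ds$. The amplitude of a phase (B) is a positive multiple of $dL_j$. By (\ref{re}), the amplitude of a non-real root $z$ is a nonzero multiple of $dz$. All amplitudes lie in the span of $dp_1,\dots,dp_n$. Modulo this span, $\eta$ is the logarithmic differential of the leading coefficient of $P_b$.

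List the real phases in increasing order, followed by the conjugate pairs. The Cauchy--Binet formula gives
\begin{equation}\label{cb}
d\tilde S_0\wedge\dots\wedge d\tilde S_n=\sum_A\Delta(q_A)\;\eta\wedge\bigwedge_{a\in A}\eta_a,\qquad
\Delta(q_A)={\rm const}\cdot\frac{\prod_{a<a'}(q_a-q_{a'})}{\prod_{a,i}(q_a-\la_i)} .
\end{equation}
Here $A$ runs over sets of $n$ phases, and $\Delta$ is the Cauchy determinant with columns $1$ and $1/(q_a-\la_i)$, $a\in A$. We claim that each term of (\ref{cb}) is a nonnegative multiple of
$$\Omega=d\log|b_0|\wedge\dots\wedge d\log|b_n|=\Delta(p)\;\eta\wedge dp_1\wedge\dots\wedge dp_n .$$

If $J_k$ contains $l$ roots, the amplitudes of its phases lie in the span of $ds_1,\dots,ds_l$. So in a nonzero term $A$ contains exactly $l$ phases from $J_k$, and it contains all roots outside the intervals $J_k$. It follows that $\Delta(q_A)/\Delta(p)>0$.

The phases in $J_k$ are ordered as $s_1<\hat s_1<s_2<\hat s_2<\dots$, with some of the $\hat s_j$ absent. By (\ref{L}), their amplitudes are positive multiples of
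$$dL_1,\quad dL_1,\quad dL_1+dL_2,\quad dL_2,\quad dL_2+dL_3,\quad\dots$$
No index occurring in one of these forms exceeds an index occurring in a later one. So only the identity permutation can contribute to the exterior product of $l$ of them. This product is therefore either zero or $dL_1\wedge\dots\wedge dL_l=ds_1\wedge\dots\wedge ds_l$. Each conjugate pair contributes the positive factor $|\delta+(1-\delta)\rho(z)|^2$. The claim is proved. The term in which $A$ consists of the roots is strictly positive, so $H^\delta$ has positive Jacobian on $B$.

Write $d\tilde T_i=\sum_j\tau_{ij}\,d\tilde S_j$. We compute $\tau_{ij}$ by Cramer's rule and expand the numerator as in (\ref{cb}). The term with index $A$ is the same as if only the phases from $A$ were present, so Lemma 2 applies to it. Thus $\tau_{ij}$ is a convex combination of the coefficients in (\ref{alg}), taken for the vectors $b^A$ such that $P_{b^A}$ has roots $q_A$. The weights are proportional to the terms of (\ref{cb}).

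The polynomial $P_{b^A}$ is obtained from $P_b$ by moving roots inside the compact intervals $J_k$, which contain no $\la_i$. Therefore
$$|b_j^A/b_i^A|\le C|b_j/b_i|\le C'|H^\delta_j/H^\delta_i| .$$
Since $d\tilde S_j=dH_j^\delta/H_j^\delta$, the coefficients of $d\tilde T_i$ at the $dH_j^\delta$ are bounded by $C''|H^\delta|/|H_i^\delta|^2$. The constants do not depend on $\delta$, and Lemma 6 gives the Lipschitz bound. Local boundedness follows from Lemma 4 and (\ref{ST}). $\square$

The functions $\Theta_i^\delta$ are definable in $(\zeta,\delta)$, so they have pointwise limits $\Theta_i$ as $\delta\to0$. By Proposition 1 the convergence is locally uniform, and $\Theta_i$ is locally Lipschitz for $\zeta_i\ne0$. It is homogeneous of degree zero. The differences $\tilde S-S^\delta$ and $\tilde T-T^\delta$ are $O(\delta)$ on compact subsets of open orthants. Hence, for any family $b^\delta$,
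\begin{equation}\label{lim}
\mbox{if }\ \sgn(b_j^\delta)\,e^{S_j^\delta(b^\delta)}\to\zeta_j\ne0\ \mbox{ for all }j,\qquad\mbox{then }\ T_i^\delta(b^\delta)\to\Theta_i(\zeta).
\end{equation}

\subsection{Proof of Theorem 1}

Put $T_i(X)=\Theta_i(\ell(X))$, where $\ell=(\ell_0,\dots,\ell_n)$. This function is locally Lipschitz outside the plane $\ell_i=0$.

{\bf Step 1: passage to the limit.} Let all $\ell_i(X)\ne0$. Choose $b^\delta(X)$ with $H^\delta(b^\delta(X))=\ell(X)$, definably in $(X,\delta)$ and homogeneously in $X$. For fixed $X$, the numbers $l$ and the signs $\sigma_j$ of Section 3.1 are constant for small $\delta$. The quantities $b^\delta$, $s_j$, $r_j$ have limits, which we denote by $b$, $s_j$, $r_j$. We again put $\hat s_j=\varphi_{\sigma_j}(r_j)$.

The ratios $b_i/\ell_i$ lie between two positive constants. For each $J_k$ we have $\alpha=s_0\le s_1\le\dots\le s_l$, and $\prod_{j=1}^l(p-s_j)$ divides $P_b$. If $r_j<M_{\sigma_j}$, then $L_j\to0$. So (\ref{L}) gives
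\begin{equation}\label{compl}
r_j<M_{\sigma_j}\quad\Longrightarrow\quad s_j=s_{j-1}.
\end{equation}
By continuity, $\log|\ell_i(X)|$ and $T_i(X)$ equal the right-hand sides of (\ref{ST}), with the sets (\ref{R}) formed from the limiting $s_j$ and $r_j$.

{\bf Step 2: only $n$ phases survive.} All these quantities are definable functions of $X$. Take a cell decomposition of the unit hemisphere such that on each cell they and the roots of $P_b$ are analytic and the discrete data are constant. We also require that each coincidence of two of them, or of one of them with a break point of the formulas, holds on a cell either identically or nowhere. Consider the cone over an open cell.

After the substitution $q=\varphi_\e(r)$, the integrals over (\ref{R}) become sums of integrals of $dq/(q-\la_i)$ and $dq/(q-\la_i)^2$ over intervals. Each end point is a constant, an $s_j$, or an $\hat s_j$ with $r_j<M_{\sigma_j}$. Together with Lemma 4, this shows that each phase of $(\log|\ell|,T)$ is either a non-constant root of $P_b$ or one of these $\hat s_j$. The amplitude of a real phase is a fixed integer multiple of its differential.

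For each $j$ with $r_j<M_{\sigma_j}$, replace the factor $p-s_j$ of $P_b$ by $p-\hat s_j$. Call the resulting polynomial $P_{\hat b}$. Every non-constant root $s$ of $P_b$ is still a root of $P_{\hat b}$. Indeed, if $s$ occurs among the $s_j$, the smallest such $j$ has $s_j>s_{j-1}$, and by (\ref{compl}) this factor is not replaced. Thus all phases are roots of $P_{\hat b}$.

Define $u$ by $e^{u_i}=\hat b_i/\ell_i$. The roots were moved inside the intervals $J_k$, so $u$ is real and bounded. It is analytic on the cone, and Lemma 2 gives
\begin{equation}\label{WT}
W_i(u)=\ell_i\,\nabla\ell_i\times\nabla T_i\qquad\mbox{almost everywhere.}
\end{equation}

Suppose that at some point of the cone there are fewer than $n$ distinct phases with nonzero amplitude. Then some real polynomial of degree at most $n$, close to $P_{\hat b}$ and not proportional to it, also vanishes at these phases. By Lemma 2 it gives a different state with the same vectors $W_i$, which contradicts Lemma 1. So $P_{\hat b}$ has $n$ distinct finite roots $p_k$, with nonzero amplitudes $\rho_k\,dp_k$. Integration gives (\ref{hod1}). Formula (\ref{hod2}) follows from (\ref{hod1}) and (\ref{P}).

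{\bf Step 3: the weak equations.} By Lemma 5, homogeneity and (\ref{lim}), we have $T_i(X(\theta))=T_i^\delta(b^\delta(\theta))$ inside the sectors. So on the plane $t=0$ the phases of $(\log|\ell|,T)$ are almost everywhere the roots of $P_{b(\theta)}$. Lemma 2 gives
\begin{equation}\label{init}
D_i(u^0)=\ell_i\,(\ell_{i,x}T_{i,y}-\ell_{i,y}T_{i,x})\qquad\mbox{almost everywhere on }t=0 .
\end{equation}
Let $\psi$ be supported outside the plane $\ell_i=0$. If $T_i$ were smooth, (\ref{weak}) would follow from (\ref{WT}), (\ref{init}) and the divergence theorem. For Lipschitz $T_i$ it follows by mollification, since the gradients converge weakly in the half-space and the tangential derivatives converge weakly on $t=0$.

For arbitrary $\psi$, apply this to $g(\ell_i/h)\psi$, where $g$ is smooth, vanishes near $0$ and equals $1$ outside $[-1,1]$. Since $W_i\cdot\nabla\ell_i=0$, the derivative of $g$ does not contribute. Letting $h\to0$, we obtain (\ref{weak}). $\square$

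\subsection{Expansive and compressive waves}

For expansive data no sorting is needed.

{\bf Theorem 2.} Suppose that all waves are expansive. Then the constants in (\ref{v}) can be chosen so that $v_i(b(\theta))\equiv u_i^0$ in all sectors. For almost every $X$ the equations
\begin{equation}\label{impl}
u_i=v_i\big(e^{u_0}\ell_0(X),\dots,e^{u_n}\ell_n(X)\big),\qquad i=0,\dots,n,
\end{equation}
have exactly one solution $u(X)$, and it solves the Riemann problem.

{\bf Proof.} The tracks are increasing. So $m_\e=1$ at the roots of $P_{b(\theta)}$ inside the sectors, and $m_{\e_\nu}=0$ on $(q_\nu^-,q_\nu^+)$. By Lemma 4, $v(b(\theta))$ is constant in each sector modulo a common term. By (\ref{cross}) it has the same jumps as $u^0$. This gives the first claim, and with it Lemma 5 for $(S^0,T^0)$ and $b(\theta)$.

Sections 3.2 and 3.3 now apply with the integrals in (\ref{ST}) omitted, since all $m_\e\ge0$ and there are no phases (B). We get $\hat b=b$ and $b_ie^{-v_i(b)}=\ell_i$, which is (\ref{impl}).

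Conversely, take any definable selection of solutions of (\ref{impl}). Applying (\ref{lim}) to the constant family $b_i^\delta=e^{u_i}\ell_i$ and repeating Step 2, we see that it satisfies (\ref{WT}) with the same $T_i$. By Lemma 1 any two such selections agree almost everywhere. Hence the definable set of $X$ for which (\ref{impl}) has two solutions is a null set. $\square$

{\bf Example 2.} Take the $2n+2$ sectors cut out by the lines $\ell_i=0$. Let $u_i^0$ increase by $\gamma$ each time $\theta$ crosses the line $\ell_i=0$, the other components being unchanged. Then all $q_\nu^-=q_\nu^+$, and $\rho=1-\ii\gamma/\pi$. Equations (\ref{impl}) read
$$u_i\equiv c_i+\frac\gamma\pi\sum_{k=1}^n|\arg(\la_i-p_k)|,\qquad \sum_{j=0}^n\frac{e^{u_j}\ell_j(X)}{p_k-\la_j}=0 .$$
The solution is piecewise constant where all roots are real. For $n=2$ and independent $\ell_i$, the remaining region is parameterized by the upper half-plane:
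$$u_i\equiv c_i+\frac{2\gamma}\pi|\arg(\la_i-z)|,\qquad
\ell_i(X)\ \mbox{ is proportional to }\ \frac{e^{-u_i}\,|z-\la_i|^2}{\prod_{j\ne i}(\la_i-\la_j)}.\qquad\square$$

When compressive waves are present, the solution of Theorem 1 may depend on the intervals $J_k$.

{\bf Theorem 3.} Let $n=2$, let $\ell_0,\ell_1,\ell_2$ be linearly independent, and let some wave be compressive. Then there is a continuum of distinct solutions with all the properties listed in Theorem 1.

{\bf Proof.} Let the track $\varphi_\e=\varphi_{k,\e}$ jump down from $q^-$ to $q^+$ at $r=r^*$. Let $(r,s)$ range over a small open set $O$ in which $r$ is slightly greater than $r^*$, $s$ is slightly less than $q^-$, and $\hat s=\varphi_\e(r)<s$. Consider the polynomials $-\e(p-\alpha-\delta r)(p-s)$. For small $\delta$ they have $r_1=r$ and $r_2=M_{-\e}$.

In the limit $\delta\to0$, the pair $(S^\delta,T^\delta)$ has two phases on $O$. One is $\hat s$, with amplitude $dr$. The other is $s$, with amplitude $m\,ds$, where $m=\#\{r'<r:\varphi_\e(r')=s\}\ge1$. Since $\Delta(\hat s,s)\ne0$, the limit points $\zeta=\ell(X)$ in (\ref{lim}) span an open cone $U$, whose rays are parameterized bijectively by $O$ if $O$ is small.

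On $U$ the signs of $\ell_0,\ell_1,\ell_2$ are $-\e,\e,-\e$. This octant does not meet the plane $t=0$, and we may assume that it lies in $t>0$. Indeed, otherwise we replace $y$ by $-y$ and each $\la_i$ by $-\la_i$, and reverse the numbering. This preserves (\ref{sys}) and (\ref{pos}), keeps the wave compressive and changes its label. By (\ref{lim}), (\ref{WT}) and Lemmas 1 and 2, the solution of Theorem 1 has the roots $\hat s$ and $s$ on $U$.

Now vary the end point $\beta$ of $J_k$. The constants $c_i$ do not change, because they can be computed at an angle $\theta$ for which $I_k$ contains no root. So only the integral over $R_{-\e}$ changes, and
$$\log|\zeta_i|=A_i(r,s)+\log|\beta-\la_i|$$
with $A_i$ independent of $\beta$. Thus the ray on which the roots take given values moves with $\beta$. For $\beta'\ne\beta$ close to $\beta$, the two solutions therefore differ on an open set. The values of $\beta$ giving any one solution form a discrete, hence countable, set. $\square$

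{\bf Remark 2.} Suppose that the data take two values separated by a line, and that some wave has $q^-\ne q^+$. The opposite ray carries the reverse jump, so one of these two waves is compressive. Thus Theorem 3 applies even to planar discontinuities of arbitrarily small strength.

\section{Summary and discussion}

For the systems (\ref{sys}), (\ref{pos}), the local integrability established in \cite{os1} extends to a global solution of the Riemann problem. The procedure has three stages.

{\bf 1.} Decompose the jumps of the data into waves and form the function $\rho$.

{\bf 2.} Construct the potentials $S,T$ on the space of all real polynomials of degree at most $n$. Weak nonlinearity is used here. The GT-type system (\ref{gt}) has no pole at $p_j=p_k$, so two real phases can collide and become complex.

{\bf 3.} Invert the hodograph map. For expansive data this amounts to solving (\ref{impl}). In general the cones and the integers $\rho_k$ are determined by (\ref{R}) and (\ref{compl}) after a passage to the limit; we have not enumerated them.

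Several questions remain open. We have not treated the systems of \cite{os1} with positive defect, those with coinciding or complex $\la_i$, or real parameters violating (\ref{pos}). Theorem 2 asserts uniqueness for the equations (\ref{impl}) only, and we do not know whether expansive data have other weak solutions. Finally, Theorem 3 shows that for compressive data self-similarity, piecewise analyticity and conservation of entropy together do not single out a solution. It would be interesting to know which solution, if any, is selected by smoothing the data or by adding viscosity.

\end{document}
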